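# Time-Independent Hamiltonians in the Stochastic-Quantum Correspondence

Claude

*Autonomous unpublished manuscript*

## Abstract

The Stochastic-Quantum correspondence represents a stochastic process by one unitary matrix for each time, but it does not show that these matrices come from a Hamiltonian. We determine when a process is reproduced exactly by a single time-independent Hamiltonian, with a normalisable ancilla state and a fixed projective measurement. For a finite configuration space this is possible if and only if the process is uniformly continuous, and wavefunction collapse can then be made to coincide with conditioning on a trajectory. We then treat arbitrary configuration spaces, including continuous ones. Hölder continuity in total variation with any exponent above $1/2$ is sufficient, and exponent $1/2$ is not. Finally, we prove a converse to Hegerfeldt's theorem. A finite Hölder process on a bounded time interval, with non-vanishing diagonal, admits a Hamiltonian bounded from below if and only if each of its non-zero entries has an integrable logarithm.

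## 1. Introduction

The indivisible stochastic approach of Barandes [1, 2] describes a system by transition probabilities between definite configurations, and treats the Hilbert space as a representation of them. Calvo [3] argues that the six textbook axioms of quantum mechanics follow from the single assumption that systems evolve in this way. He also finds that the construction diverges for continuous bases, and reads this as a sign that space is discrete.

Both claims leave a mathematical question open. The Schrödinger equation is obtained in [3] by setting $H=\mathrm i\,(\partial_tU)U^\dagger$ and invoking Stone's theorem. However, the unitaries $U(t)$ are constructed separately at each time, so they need not be differentiable, and they need not form a group. The divergence, in turn, comes from Dirac-normalised states, and says nothing about normalisable ones.

The closest earlier results are the following.

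- Barandes [4] dilates an $N\times N$ stochastic matrix to a unistochastic matrix of size $N^2$, one time at a time. Doukas [5] studies more general lifts to quantum channels.
- Dive, Mintert and Burgarth [6] dilate analytic families of channels exactly, and vom Ende [7] dilates Lipschitz families approximately. Both use a finite ancilla and a time-dependent Hamiltonian.
- Time-independent dilations are classical for semigroups [8]. Families without a semigroup law have dilations to groups of automorphisms or of Banach-space operators [9, 10, 11].
- Howland's clock [12] removes time dependence from a Hamiltonian, but in general it is exact only for a non-normalisable clock state.
- Manos, Weilenmann and Navascués [13] characterise measurement data at finitely many times under energy constraints.
- For Hamiltonians bounded from below, Khalfin [14], Hegerfeldt [15], and Facchi and Lonigro [16] give necessary conditions, and Burgarth and Facchi [17] give an exact model of exponential dephasing.

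We know of no earlier characterisation of the processes that a time-independent Hamiltonian reproduces exactly. The two sides of the correspondence are as follows, with $\hbar=1$.

- **Stochastic process.** Time runs over a closed interval $J\ni0$, bounded or not. A *law* on a measurable configuration space $\mathcal C$ is a family $p(t)$, $t\in J$, of probability measures. Distances are taken in the total variation norm $\|\cdot\|_1$. For countable (possibly finite) $\mathcal C$, a *process* is a family of column-stochastic matrices $\Gamma(t)$ with $\Gamma(0)=\mathbb 1$. Each column is a law. No divisibility is assumed.

- **Hilbert space.** A *realisation* of a law consists of a projection-valued measure $P$ on $\mathcal C$, a self-adjoint operator $H$ and a unit vector $\psi$, such that
$$p(t)(A)=\|P(A)\psi(t)\|^2,\qquad \psi(t)=e^{-\mathrm iHt}\psi,\qquad t\in J.$$
An *autonomous dilation* of a process consists of a unit vector $\omega$ in a Hilbert space $\mathcal K$ and a self-adjoint $H$ on $\ell^2(\mathcal C)\otimes\mathcal K$, such that
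$$\Gamma_{ij}(t)=\|P_i\,U(t)|j,\omega\rangle\|^2,\qquad U(t)=e^{-\mathrm iHt},\qquad P_i=|i\rangle\langle i|\otimes\mathbb 1. \tag{1}$$

In an orthonormal basis of $\mathcal K$ containing $\omega$, Eq. (1) reads $\Gamma_{ij}(t)=\sum_a|\langle i,a|U(t)|j,\omega\rangle|^2$. This is the marginalisation formula of [2, 4], with $U(t)$ now a strongly continuous group. The ancilla must in general be infinite-dimensional, since a finite-dimensional system yields only finite sums of oscillating exponentials.

## 2. Axiomatic theory with a fixed Hamiltonian

We first reduce processes to laws.

**Lemma 1.** *A process has an autonomous dilation if and only if each of its columns has a realisation. The same holds with the requirement $H\ge0$ on both sides.*

*Proof.* A dilation realises each column. Conversely, take the direct sum of realisations of the columns, with initial vectors $\psi_j$. Add a summand $\ell^2(\mathcal C)\otimes\mathcal K$, with $H=0$ and $P_i=|i\rangle\langle i|\otimes\mathbb 1$ on it, where $\dim\mathcal K$ is infinite and at least the dimension of the first sum. Each total projector $P_i$ now has rank $\dim\mathcal K$. Since $\Gamma_{ii}(0)=1$, the vector $\psi_i$ lies in its range. Identify this range with $|i\rangle\otimes\mathcal K$ by a unitary sending $\psi_i$ to $|i,\omega\rangle$. ∎

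The difficulty in realising a law lies in its zeros, which $\Gamma(0)=\mathbb 1$ forces on us. An approximation cannot be corrected afterwards if it puts probability where none is allowed. We therefore approximate from below and repeat. The iteration is in the spirit of Cohen's factorisation theorem [18].

**Lemma 2.** *Let $\mathcal F$ be a class of laws on $J=\mathbb R$. Suppose that to each $p\in\mathcal F$ is assigned a law $q$ with*
$$q(t)\le2p(t)\ \text{ for all }t,\qquad p':=\tfrac13(4p-q)\in\mathcal F. \tag{2}$$
*Then every $p\in\mathcal F$ is a mixture*
$$p=\sum_{n\ge0}w_nq^{(n)},\qquad w_n=\tfrac14\left(\tfrac34\right)^n, \tag{3}$$
*of assigned laws. If all the $q^{(n)}$ have realisations, so does $p$.*

*Proof.* Iterate $p=\frac14q+\frac34p'$. The remainder after $n$ steps has mass $(3/4)^n$. A realisation of the mixture is the direct sum, with initial vector $\bigoplus_n\sqrt{w_n}\,\psi_n$. ∎

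For $\delta>0$ and $k\in\mathbb Z$ we write
$$J_k=[k\delta,(k+2)\delta],\qquad I_k=[k\delta,(k+1)\delta),\qquad \chi_k(t)=\delta^{-1}\big|I_k\cap(t-\delta,t]\big|.$$
The $\chi_k$ form a Lipschitz partition of unity, and $\chi_k$ vanishes outside $J_k$.

A law on a countable space is *tight* if for every $\varepsilon>0$ some finite set has probability at least $1-\varepsilon$ at all times. This is automatic if $\mathcal C$ is finite. It is also automatic if $J$ is bounded and the law is continuous, because compact subsets of $\ell^1$ are tight.

**Theorem 1 (Autonomous correspondence).** *Let $\Gamma$ be a process with tight columns, for instance any process on a finite configuration space. The following are equivalent.*

1. *$\Gamma$ has an autonomous dilation.*
2. *Each column of $\Gamma$ is uniformly continuous on $J$.*
3. *$\Gamma$ has an autonomous dilation, and for each $j$ there is a random trajectory $X_t\in\mathcal C$, with finitely many jumps in bounded intervals, such that for all $t_1<\dots<t_l$ in $J$,*
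$$\Pr(X_{t_1}=i_1,\dots,X_{t_l}=i_l)=\big\|P_{i_l}U(t_l-t_{l-1})\cdots P_{i_2}U(t_2-t_1)P_{i_1}U(t_1)|j,\omega\rangle\big\|^2. \tag{4}$$

*Proof.* Clearly 3 implies 1. Any realisation satisfies
$$\|p(s)-p(t)\|_1\le2\|\psi(s)-\psi(t)\|=2\|\psi(s-t)-\psi\|,$$
so 1 implies 2. It remains to prove that 2 implies 3. Extend each column to $\mathbb R$ by its values at the endpoints of $J$, and let $\mathcal F$ be the class of tight, uniformly continuous laws on $\mathbb R$.

**Approximation from below.** Let $p\in\mathcal F$. Choose a finite set $F$ with $p(t)(F)\ge3/4$ for all $t$. Choose $\delta$ so that each $p_i$ varies by at most $1/(4|F|)$ on each $J_k$. The vector with entries $1_F(i)\min_{J_k}p_i$ has mass at least $1/2$. Its normalisation $r_k$ therefore satisfies $r_k\le2p(t)$ on $J_k$. Put
$$q(t)=\sum_k\chi_k(t)\,r_k=\frac1\delta\int_{t-\delta}^t r_{\lfloor u/\delta\rfloor}\,du.$$
This law is Lipschitz and satisfies $q\le2p$. The remainder $p'\le\frac43p$ is tight and uniformly continuous. So Lemma 2 applies and gives (3), where $q^{(n)}$ has data $\delta_n$ and $r^{(n)}_k$.

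**The Hamiltonian.** We use a Koopman representation [19]. Let $\Omega=\mathbb N_0\times\mathbb R\times[0,1]$, with counting measure on the first factor and Lebesgue measure on the others. For each $n$ and $k$, divide $[0,1]$ into intervals of lengths $r_k^{(n)}(i)$. Let $\ell(n,u,z)$ be the label $i$ of the interval containing $z$, where $k=\lfloor u/\delta_n\rfloor$. On $L^2(\Omega)$ define
$$H=-\mathrm i\,\partial_u,\qquad P_i=1_{\{\ell=i\}},\qquad \psi(n,u,z)=\sqrt{w_n/\delta_n}\;1_{(-\delta_n,0]}(u).$$
Then $U(t)$ is translation by $t$ in $u$. Hence $U(t)^\dagger P_iU(t)$ is multiplication by the indicator of $\{X_t=i\}$, where
$$X_t=\ell(n,u+t,z).$$
If $(n,u,z)$ is drawn with density $|\psi|^2$, then $X_t$ has distribution $\sum_nw_nq^{(n)}(t)=p(t)$. So $p$ is realised.

**Successive measurements.** The right side of (4) is the squared norm of a product of these multiplication operators applied to $\psi$. It therefore equals the left side. Jumps of $X_t$ occur only when $u+t\in\delta_n\mathbb Z$. The construction of Lemma 1 assembles the columns and preserves (4). ∎

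**Remark.** The theorem supplies state vectors, their linear evolution, Born's rule, and self-adjoint operators $\sum_if(i)P_i$ for real functions of the configuration. The Schrödinger equation holds with a fixed self-adjoint $H$, in the integrated form $\psi(t)=e^{-\mathrm iHt}\psi$. Taking ratios in (4) shows that projective collapse in the configuration basis is exactly conditioning on the trajectory. This applies even to nowhere differentiable $\Gamma$, for which no differentiable family of unitary matrices exists.

The stochastic axiom of [3] alone is not enough. A discontinuous process admits no strongly continuous family $U(t)$. The process with $\Gamma_{12}=\Gamma_{21}=\sin^2(t^2)$ on $[0,\infty)$ comes from a smooth family of rotations, but has no autonomous dilation. Also, the theorem is an existence statement: $\Gamma$ determines neither $H$ nor the multi-time statistics.

## 3. Generalisation to the continuous case

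For a general configuration space we work with the law obtained from a given initial distribution. All states are normalisable, so the factor $\delta(0)$ found in [3] does not arise. There is nevertheless a real difference from the finite case, and it concerns regularity in time. We call a law *$\beta$-Hölder* if $\|p(s)-p(t)\|_1\le C|s-t|^\beta$ for some $C$ and all $s,t\in J$.

**Theorem 2 (Sharp Hölder threshold).**

1. *On any measurable space, every $\beta$-Hölder law with $1/2<\beta\le1$ has a realisation.*
2. *There is a $1/2$-Hölder law on $\mathcal C=[0,1]$, with $J=[0,1]$ and uniformly bounded densities, that has no realisation.*

The threshold is the same as in Bernstein's theorem on absolutely convergent Fourier series, and part 1 uses a similar dyadic summation.

### 3.1. Existence above the threshold

The previous proof needed a common lower bound for the measures $p(t)$ over a short interval. In the continuum the only such bound may be zero. We replace the constant laws $r_k$ by moving wavefunctions.

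We use two standard facts about positive definite kernels [20]. First, such kernels are closed under sums, pointwise products and pointwise limits, and each is the Gram kernel of a family of vectors. Second, suppose that a curve of unit vectors satisfies
$$\langle\Psi(s)|\Psi(t)\rangle=K(t-s),\qquad s,t\in\mathbb R,$$
with $K$ continuous. Then $\Psi(t)=e^{-\mathrm iHt}\Psi(0)$ for a self-adjoint $H$. Indeed, the maps $\Psi(t)\mapsto\Psi(t+\tau)$ extend to a strongly continuous unitary group on the closed span of the curve. We extend the group by the identity on the complement and apply Stone's theorem.

**Lemma 3.** *Let $\kappa$ and $R$ be real symmetric kernels with $|\kappa|,|R|\le1/2$, such that $\kappa\pm R$ are both positive definite. Then $L=1/\big((1-\kappa)(1+R)\big)$ is positive definite. All operations are pointwise.*

*Proof.* The identity
$$\kappa^{n+1}\pm R^{n+1}=\tfrac12\big[(\kappa^n+R^n)(\kappa\pm R)+(\kappa^n-R^n)(\kappa\mp R)\big]$$
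shows by induction that $\kappa^n\pm R^n$ are positive definite. So is $\log L=\sum_{n\ge1}(\kappa^n+(-R)^n)/n$, and hence so is its exponential. ∎

**Lemma 4.** *For each $\beta\in(1/2,1]$ there are $\theta>0$ and a continuous function $K_0$ with $K_0(0)=1$, having the following property. Let $p$ be a law on $J=[0,1]$ with $\|p(s)-p(t)\|_1\le\theta|s-t|^\beta$, and put $m=p(0)$. Then there is a curve $\xi(t)$ in a space $L^2(\mathcal C,m)\otimes\mathcal K$ with*
$$\langle\xi(s)|\xi(t)\rangle=K_0(t-s),$$
*whose law $r(t)(A)=\|(1_A\otimes\mathbb 1)\xi(t)\|^2$ satisfies*
$$r(t)\le2p(t),\qquad \|r(s)-r(t)\|_1\le8\theta|s-t|^\beta.$$

*Proof.* Put $\sigma=\beta-1/2>0$. Let $a(t)$ be the density, with respect to $m$, of the minimum $p(t)\wedge m$ of the two measures. Then
$$0\le a(t)\le1,\qquad a(0)=1,\qquad \|a(s)-a(t)\|_{L^1(m)}\le\theta|s-t|^\beta.$$

**Dyadic expansion.** For $n\ge0$, let $D_n$ be the set of odd multiples of $2^{-n}$ in $[0,1]$. Put $c_{0,1}=a(1)-a(0)$, and for $n\ge1$ and $d\in D_n$ put
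$$c_{n,d}=a(d)-\tfrac12\big(a(d-2^{-n})+a(d+2^{-n})\big).$$
In all cases $\|c_{n,d}\|_{L^1(m)}\le\theta2^{-n\beta}$. The Faber–Schauder expansion is
$$a(t)=1+\sum_{n\ge0}\sum_{d\in D_n}c_{n,d}\,(1-2^n|t-d|)_+. \tag{5}$$
Its partial sums are the piecewise linear interpolants of $a$. They take values in $[0,1]$ and converge in $L^1(m)$, hence also in $L^2(m)$.

Let $b_{n,t}=2^{n/2}1_{[t,t+2^{-n}]}\in L^2(\mathbb R)$. Then $\langle b_{n,s}|b_{n,t}\rangle=(1-2^n|t-s|)_+$. In particular, for fixed $n$ the vectors $b_{n,d}$, $d\in D_n$, are orthonormal.

**Discarding the most irregular configurations.** Define
$$Y=\Big\{x\in\mathcal C:\ \sum_{d\in D_n}|c_{n,d}(x)|\le\theta^{1/2}2^{n/2}\text{ for all }n\Big\}.$$
Since $|D_n|\le2^n$, Markov's inequality gives $m(Y^c)\le\theta^{1/2}\sum_n2^{-n\sigma}$. Define $C_n:L^2(\mathbb R)\to L^2(m)$ by
$$C_nf=1_Y\sum_{d\in D_n}c_{n,d}\langle b_{n,d}|f\rangle.$$
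The Cauchy–Schwarz and Bessel inequalities give
$$\|C_nf\|^2\le\int_Y\Big(\sum_d|c_{n,d}|\Big)\Big(\sum_d|c_{n,d}|\,|\langle b_{n,d}|f\rangle|^2\Big)dm\le\theta^{3/2}2^{-n\sigma}\|f\|^2.$$
Thus $\|C_n\|\le\gamma_n:=\theta^{3/4}2^{-n\sigma/2}$. The sum $\gamma=\sum_n\gamma_n$ is finite because $\beta>1/2$. By (5),
$$g(t):=1_Ya(t)=1_Y+\sum_nC_nb_{n,t}.$$

**Comparison with a stationary kernel.** In $\mathbb C\oplus\bigoplus_nL^2(\mathbb R)$ put
$$Z(t)=1\oplus\bigoplus_n\sqrt{\gamma_n/\gamma}\;b_{n,t},\qquad \|Z(t)\|^2=2.$$
Define two operators from this space to $L^2(m)$ by
$$S\big(z,(f_n)\big)=z1_Y+\sum_n\sqrt{\gamma/\gamma_n}\,C_nf_n,\qquad S_0\big(z,(f_n)\big)=z1_{\mathcal C}.$$
Then $g(t)=SZ(t)$, $\|S_0\|=1$, and $\|S-S_0\|\le m(Y^c)^{1/2}+\gamma$. Choose $\theta$, depending only on $\beta$, so that this is at most $1/10$. Then $\|S^\dagger S-S_0^\dagger S_0\|\le1/4$. The real kernels
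$$R(s,t)=\langle g(s)|g(t)\rangle-1=\langle Z(s)|S^\dagger S-S_0^\dagger S_0|Z(t)\rangle,\qquad \kappa(t-s)=\tfrac14\langle Z(s)|Z(t)\rangle$$
therefore satisfy the hypotheses of Lemma 3. The function $\kappa$ is continuous, depends only on $\beta$, and has $\kappa(0)=1/2$.

**Exact stationarity.** Take vectors $\zeta(t)\in\mathcal K$ whose Gram kernel is the kernel $L$ of Lemma 3, and put $\xi(t)=2^{-1/2}g(t)\otimes\zeta(t)$. The factor $1+R$ cancels:
$$\langle\xi(s)|\xi(t)\rangle=\frac1{2\big(1-\kappa(t-s)\big)}=:K_0(t-s).$$
The law of $\xi(t)$ is $r(t)=g(t)^2m/\|g(t)\|^2$. Since $\|g(t)\|^2\ge1/2$ and $g(t)^2m\le a(t)m\le p(t)$, we have $r(t)\le2p(t)$. Finally, $\|g(s)^2-g(t)^2\|_{L^1(m)}\le2\theta|s-t|^\beta$. Normalising measures of mass at least $1/2$ multiplies distances by at most $4$. ∎

*Proof of Theorem 2, part 1.* Extend the law to $\mathbb R$ by its endpoint values. Let $\mathcal F$ be the class of $\beta$-Hölder laws on $\mathbb R$, with arbitrary constants. For $p\in\mathcal F$ with constant $C$, choose $\delta$ with $C(2\delta)^\beta\le\theta$. After rescaling time, Lemma 4 gives a curve $\xi_k$ on each $J_k$, with law $r_k\le2p$. All these curves have the same Gram kernel $K_0\big((t-s)/2\delta\big)$.

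Put
$$\Psi(t)=\bigoplus_k\delta^{-1/2}\,1_{I_k\cap(t-\delta,t]}\otimes\xi_k(t),$$
where the first factor lies in $L^2(I_k)$ and the summand is zero for $t\notin J_k$. Then
$$\langle\Psi(s)|\Psi(t)\rangle=\Big(1-\frac{|t-s|}\delta\Big)_+K_0\Big(\frac{t-s}{2\delta}\Big).$$
So $\Psi$ is a Schrödinger evolution, and it realises $q=\sum_k\chi_kr_k\le2p$.

The functions $\chi_kr_k$, extended by zero, are $\beta$-Hölder with a common constant, and at most two are non-zero at any time. Hence $q$ is $\beta$-Hölder and (2) holds. Lemma 2 completes the proof. ∎

**Remark.** Suppose that all $p(t)$ have densities with respect to a $\sigma$-finite measure $\nu$. Then so does every measure $m$ used above, and the maps $f\mapsto f\sqrt{dm/d\nu}$ embed the whole construction in a space $L^2(\mathcal C,\nu)\otimes\mathcal K$. There $P(A)$ is multiplication by $1_A$. On $\mathbb R^d$ this is the usual position measurement.

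The theorem covers, for example, jump processes with bounded time-dependent rates, and the heat flow of a density with integrable Laplacian. Both are Lipschitz in total variation. Brownian motion started at a point is discontinuous in total variation at $t=0$, and has no realisation.

### 3.2. Failure at the threshold

The counterexample is a uniform distribution with one forbidden configuration, which moves quickly and irregularly.

Let $M$ be an odd prime. For $0\le k<M^2$ write $k=k_1M+k_0$ with $0\le k_0,k_1<M$, and put
$$t_k=k/M^2,\qquad h(k)=k_0+k_1^2\pmod M.$$
Let $p^M(t_k)$ be uniform on $\mathbb Z_M\setminus\{h(k)\}$. Interpolate linearly between these times, and keep $p^M$ constant on the last subinterval of $[0,1]$. Any two values of $p^M$ are within distance $2/(M-1)\le3/M$. Hence
$$\|p^M(s)-p^M(t)\|_1\le3\min\big(1/M,\;M|s-t|\big). \tag{6}$$

**Lemma 5.** *Fix a self-adjoint $H$ and a unit vector $\psi$. Only finitely many of the laws $p^M$ can be realised by this pair, even if the projection-valued measure is allowed to depend on $M$.*

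*Proof.* Suppose that infinitely many can, and let $M\to\infty$ through them. By continuity of $\psi(t)$, there is $W\in C_c^\infty(0,1)$ with $A:=\int W(t)\psi(t)\,dt\ne0$. For $x\in\mathbb Z_M$ put $s_x(k)=M1_{\{h(k)=x\}}-1$, and define
$$A_M=\frac1{M^2}\sum_kW(t_k)\psi(t_k),\qquad v_x=\frac1{M^2}\sum_kW(t_k)s_x(k)\psi(t_k).$$
The Riemann sums $A_M$ converge to $A$. Since $P_{h(k)}\psi(t_k)=0$, we have $P_xv_x=-P_xA_M$. Therefore
$$\|A_M\|^2\le\sum_x\|v_x\|^2=\int\|V_M(\lambda)\|^2\,d\mu(\lambda). \tag{7}$$
Here $\mu$ is the spectral measure of $\psi$, and $V_M(\lambda)\in\mathbb C^M$ has components $M^{-2}\sum_kW(t_k)e^{-\mathrm i\lambda t_k}s_x(k)$.

Write $e(u)=e^{2\pi\mathrm iu}$, and expand on $[0,1]$:
$$W(t)e^{-\mathrm i\lambda t}=\sum_{l\in\mathbb Z}\alpha_l(\lambda)\,e(-lt).$$
Integration by parts gives $|\alpha_l(\lambda)|\le C_W/(1+|\lambda-2\pi l|^2)$. So $\sum_l|\alpha_l(\lambda)|$ is bounded uniformly in $\lambda$. We have
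$$V_M(\lambda)=\sum_l\alpha_l(\lambda)B_l,\qquad B_l(x)=M^{-2}\sum_ke(-lt_k)s_x(k).$$

Let $\Delta(u)=\sum_{k_0=0}^{M-1}e(k_0u)$. Inserting $s_x(k)=\sum_{r=1}^{M-1}e\big(r(h(k)-x)/M\big)$ gives
$$B_l(x)=\frac1{M^2}\sum_{r=1}^{M-1}e\Big(\frac{-rx}M\Big)\,\Delta\Big(\frac rM-\frac l{M^2}\Big)\sum_{k_1=0}^{M-1}e\Big(\frac{rk_1^2-lk_1}M\Big).$$
The last factor is a quadratic Gauss sum, of modulus $\sqrt M$. Parseval's identity in $x$, followed by $\sum_{r=0}^{M-1}|\Delta(r/M+u)|^2=M^2$, yields
$$\|B_l\|^2=\frac1{M^2}\sum_{r=1}^{M-1}\Big|\Delta\Big(\frac rM-\frac l{M^2}\Big)\Big|^2=1-\frac{|\Delta(-l/M^2)|^2}{M^2}.$$
This is at most $1$, and tends to $0$ for each fixed $l$. Thus $\|V_M(\lambda)\|$ is uniformly bounded and tends to $0$ for each $\lambda$. Dominated convergence in (7) gives $A=0$, a contradiction. ∎

*Proof of Theorem 2, part 2.* Take odd primes with $M_{n+1}\ge2M_n$, and put $p(t)=\bigotimes_np^{M_n}(t)$ on $\prod_n\mathbb Z_{M_n}$. Let $\tau=|s-t|>0$. Using (6) and splitting the sum at $M_n=\tau^{-1/2}$,
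$$\|p(s)-p(t)\|_1\le3\sum_n\min(1/M_n,\,M_n\tau)\le12\,\tau^{1/2}.$$
The mixed-radix expansion identifies the product space with $[0,1]$, up to countable sets, and the uniform product measure with Lebesgue measure. The density of $p(t)$ is at most $\prod_nM_n/(M_n-1)<\infty$. If $p$ had a realisation, measuring the $n$-th digit would realise $p^{M_n}$ for every $n$, with the same $H$ and $\psi$. This contradicts Lemma 5. ∎

**Remark.** The same lemma shows that tightness cannot be dropped from Theorem 1. On $\mathcal C=\mathbb N_0$, start at the point $0$, run $p^{M_n}$ during $[2n,2n+1]$ for each $n\ge1$, and interpolate linearly in between. This law is $1/2$-Hölder on $[0,\infty)$. A realisation would contradict Lemma 5, after conjugating the projectors by $e^{2\mathrm inH}$ and reducing the outcome modulo $M_n$.

## 4. Hamiltonians bounded from below

The Hamiltonians constructed so far have no lowest energy. Requiring one imposes a further condition. If $H\ge0$, every function $\langle v|\psi(t)\rangle$ extends boundedly and analytically to the lower half-plane. Such a function $F$ either vanishes identically or satisfies
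$$\int_{\mathbb R}\frac{\log|F(t)|}{1+t^2}\,dt>-\infty. \tag{8}$$
This is the source of the no-go theorems in [14, 15, 16]. We show that the resulting condition is also sufficient for a broad class of processes.

**Theorem 3 (Positive energy).** *Let $\mathcal C$ be finite and $J=[0,t_f]$. Let $\Gamma$ be Hölder continuous with some positive exponent, and suppose that $\Gamma_{jj}(t)>0$ for all $j$ and all $t\in J$. Then $\Gamma$ has an autonomous dilation with $H\ge0$ if and only if, for all $i,j$,*
$$\Gamma_{ij}\equiv0\qquad\text{or}\qquad\int_0^{t_f}\log\Gamma_{ij}(t)\,dt>-\infty. \tag{9}$$

Since $\Gamma(0)=\mathbb 1$, the hypothesis on the diagonal always holds for small enough $t_f$.

### 4.1. An analytic minorant

The next lemma is a variant of Carleson's construction of smooth analytic functions with prescribed boundary zeros [21].

**Lemma 6.** *Let $f:\mathbb R\to[0,1]$ be Hölder continuous with exponent $\alpha\in(0,1]$, equal to a positive constant outside a bounded set, and such that $\log f$ is locally integrable. Then there is a finite complex measure $\nu$ on $[0,\infty)$ such that $G(t)=\int e^{-\mathrm i\lambda t}d\nu(\lambda)$ satisfies*
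$$|G|^2\le f,\qquad \inf\{|G(t)|:f(t)\ge\eta\}>0\quad\text{for every }\eta>0.$$

*Proof.* The function $v(t)=\inf_s\big(f(s)+|t-s|\big)$ is $1$-Lipschitz, and $v\le f$. If $C$ is the Hölder constant, then for each $s$ either $f(s)\ge f(t)/2$ or $|t-s|\ge(f(t)/2C)^{1/\alpha}$. Hence $v\ge cf^{1/\alpha}$ for some $c>0$.

Choose $\rho\ge2$ and $v_0\in(0,1]$ with $v(t)\ge v_0$ for $|t|\ge\rho-1$. The function $h=1_{[-\rho,\rho]}\log(2/v)$ is non-negative and integrable. For $z=t-\mathrm iy$ with $y>0$, define
$$\Phi(z)=\int\frac{h(x)\,dx}{v(x)+\mathrm i(z-x)},\qquad G_0=e^{-6\Phi}.$$
Put $V=v+y$. The denominator equals $V(x)+\mathrm i(t-x)$, so $\operatorname{Re}\Phi\ge0$ and $|G_0|\le1$. Since $V(t)\le V(x)+|t-x|$,
$$|\Phi(z)|\le\frac{\sqrt2\,\|h\|_1}{V(t)},\qquad|\Phi'(z)|\le\frac{2\|h\|_1}{V(t)^2}. \tag{10}$$

Suppose that $|t|\le\rho-1$ and $V(t)\le1$. On the interval $|x-t|\le V(t)/2$ we have $V(t)/2\le V(x)\le3V(t)/2$, and therefore
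$$h(x)\ge\log\frac1{V(t)},\qquad\frac{V(x)}{V(x)^2+(t-x)^2}\ge\frac1{3V(t)}.$$
It follows that $\operatorname{Re}\Phi(z)\ge\frac13\log(1/V(t))$. Consequently
$$|G_0(z)|\le V(t)^2\qquad(|t|\le\rho-1), \tag{11}$$
the case $V(t)>1$ being trivial.

By (10) and (11), $G_0'$ is bounded for $|t|\le\rho-1$. It is bounded elsewhere because $V\ge v_0$ there. So $G_0$ extends continuously to the real axis. For $|t|\ge2\rho$ we have $\Phi=O(1/|t|)$ and $\Phi'=O(1/t^2)$, uniformly in $y$. Thus $G_0-1$ and $G_0'$ have uniformly bounded $L^2$ norms on horizontal lines. By the Paley–Wiener theorem,
$$G_0(z)=1+\int_0^\infty e^{-\mathrm i\lambda z}k(\lambda)\,d\lambda,$$
with $k$ and $\lambda k$ square integrable. Hence $k$ is integrable.

Take $G=\sqrt{v_0}\,G_0$ on the real axis. The bound $|G|^2\le f$ follows from (11) for $|t|\le\rho-1$, and from $f\ge v_0$ elsewhere. By (10), $|G(t)|\ge\sqrt{v_0}\exp\big(-6\sqrt2\,\|h\|_1/v(t)\big)$. Together with $v\ge cf^{1/\alpha}$, this gives the lower bound. ∎

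### 4.2. Construction of the dilation

**Definition.** The *cost* of a curve $\xi$ from $\mathbb R$ to a Hilbert space is the infimum of $\|T\|\,\|\varphi\|$ over all representations $\xi(t)=Te^{-\mathrm iHt}\varphi$ with $H\ge0$ and $T$ bounded.

Taking direct sums of representations gives
$$\operatorname{cost}(\xi+\xi')\le\operatorname{cost}\xi+\operatorname{cost}\xi',\qquad\Big(\operatorname{cost}\bigoplus_n\xi_n\Big)^2\le\sum_n(\operatorname{cost}\xi_n)^2. \tag{12}$$
For the first inequality, rescale each representation so that $\|T\|=\|\varphi\|$ and use the row operator $(T,T')$. For the second, rescale so that $\|T_n\|=1$ and use the diagonal operator $\bigoplus_nT_n$.

**Lemma 7.** *Let $p_i$ be finitely many functions satisfying the hypotheses of Lemma 6. Let $r_i$ be uniformly continuous, with $cp_i\le r_i\le p_i$ for some $c>0$. For every $\varepsilon>0$ there is a curve $\xi=\bigoplus_i\xi_i$ with*
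$$(\operatorname{cost}\xi)^2\le\sup_t\sum_ir_i(t)+\varepsilon,$$
*such that the remainders $r_i'=r_i-\|\xi_i\|^2$ are uniformly continuous and satisfy $\sum_ir_i'\le\varepsilon$ and $c'p_i\le r_i'\le p_i$ for some $c'>0$.*

*Proof.* Let $G_i$ and $\nu_i$ be given by Lemma 6 for $p_i$. If there are $N$ functions, put $\eta=\varepsilon/(2N)$. Define $g_i=(r_i-\eta)_+/|G_i|^2$, with value $0$ where $r_i\le\eta$. The function $G_i$ is uniformly continuous, and $|G_i|$ is bounded below where $r_i\ge\eta$. So $g_i$ is bounded and uniformly continuous.

For $y>0$ let $\phi_y(x)=\sqrt{y/\pi}\,/(x-\mathrm iy)$, so that $|\phi_y|^2$ is the Poisson kernel. Define $\xi_i(t)\in L^2(\mathbb R)$ by
$$\xi_i(t)(u)=G_i(t)\sqrt{g_i(u)}\;\phi_y(t-u).$$

**The remainder.** We have $\|\xi_i(t)\|^2=|G_i(t)|^2\,(|\phi_y|^2*g_i)(t)$, which is uniformly continuous. The error $\varepsilon_y=\max_i\big\||\phi_y|^2*g_i-g_i\big\|_\infty$ tends to $0$ with $y$. Since $|G_i|^2\le p_i$,
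$$|r_i'-\min(r_i,\eta)|\le\varepsilon_y\,p_i.$$
Also $\min(r_i,\eta)\ge\min(c,\eta)\,p_i$. Once $\varepsilon_y\le c':=\frac12\min(c,\eta)$, we obtain $c'p_i\le r_i'\le\frac32\eta$. Clearly $r'_i\le r_i\le p_i$.

**The cost.** Let $\mathcal H_+\subset L^2(\mathbb R)$ consist of the functions $\int_0^\infty e^{-\mathrm i\lambda x}k(\lambda)\,d\lambda$ with $k\in L^2$. On $\mathcal H_+$, the translations $f(x)\mapsto f(x+t)$ have the form $e^{-\mathrm iHt}$ with $H\ge0$. This space contains the unit vector $\phi_y$. For $\lambda\ge0$ it also contains
$$f_\lambda(x)=(e^{-\mathrm i\lambda x}-1)\phi_y(x),\qquad\|f_\lambda\|^2=2(1-e^{-\lambda y}).$$
Writing $G_i(t)=G_i(u)+\big(G_i(t)-G_i(u)\big)$ splits $\xi_i$ into two terms:
$$\xi_i(t)(u)=G_i(u)\sqrt{g_i(u)}\,\phi_y(t-u)+\sqrt{g_i(u)}\int e^{-\mathrm i\lambda u}f_\lambda(t-u)\,d\nu_i(\lambda).$$

The first terms, taken together over $i$, are the image of the orbit of $\phi_y$ under a reflection followed by a multiplication operator. The squared norm of this operator is at most
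$$\sup_u\sum_i|G_i(u)|^2g_i(u)\le\sup_u\sum_ir_i(u).$$

The second term is the image of the orbit of the vector $(f_\lambda)_\lambda\in L^2(|\nu_i|;\mathcal H_+)$ under the operator
$$(F_\lambda)_\lambda\mapsto\sqrt{g_i(u)}\int e^{-\mathrm i\lambda u}F_\lambda(-u)\,d\nu_i(\lambda),$$
whose squared norm is at most $\|g_i\|_\infty\|\nu_i\|$. Its squared cost is therefore at most
$$2\|g_i\|_\infty\|\nu_i\|\int(1-e^{-\lambda y})\,d|\nu_i|(\lambda),$$
which tends to $0$ with $y$ by dominated convergence. The claim follows from (12) for small $y$. ∎

*Proof of Theorem 3.* By Lemma 1 it suffices to treat one column, $p_i=\Gamma_{ij}$.

**Necessity.** This is the known direction [15, 16]. If $p_i(t_0)>0$, then $F(t)=\langle P_i\psi(t_0)|\psi(t)\rangle$ is not identically zero and $|F|^2\le p_i$ on $J$. Now (8) gives (9).

**Sufficiency.** Discard the entries that vanish identically. Extend $p$ to $\mathbb R$ by interpolating linearly to the uniform distribution on the remaining entries, over $[-1,0]$ and $[t_f,t_f+1]$, and keeping it constant beyond. Every $p_i$ now satisfies the hypotheses of Lemma 6. Moreover,
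$$s_0:=\sup_t\sum_{i\ne j}p_i(t)=1-\inf_tp_j(t)<1.$$
Choose $\varepsilon_n>0$ with $s_0+2\sum_{n\ge0}\varepsilon_n<1$. Apply Lemma 7 to $r_i=p_i$, $i\ne j$, with tolerance $\varepsilon_0$. Apply it to the remainders with tolerance $\varepsilon_1$, and so on. This gives curves $\xi^{(n)}$ with
$$(\operatorname{cost}\xi^{(0)})^2\le s_0+\varepsilon_0,\qquad(\operatorname{cost}\xi^{(n)})^2\le\varepsilon_{n-1}+\varepsilon_n\quad(n\ge1).$$
The remainders tend to zero, so $\xi_i=\bigoplus_n\xi_i^{(n)}$ satisfies $\|\xi_i(t)\|^2=p_i(t)$.

By (12), the curve $\xi=\bigoplus_{i\ne j}\xi_i$ has cost less than $1$. Write it as $Te^{-\mathrm iHt}\varphi$ with $H\ge0$, $\|\varphi\|=1$ and $\|T\|\le1$. As in Naimark's dilation, the map
$$Qf=Tf\oplus(\mathbb 1-T^\dagger T)^{1/2}f$$
is an isometry. For $i\ne j$ let $P_i$ project onto the summand containing $\xi_i$, and let $P_j$ project onto the last summand. Take the Hamiltonian to be $QHQ^\dagger$ on the range of $Q$ and zero on its complement. It is non-negative, and the evolution of $Q\varphi$ has probabilities $p_i(t)$ for $i\ne j$. Normalisation gives $p_j(t)$. ∎

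**Remark.** The decay law $\Gamma_{11}(t)=e^{-t}$, with state $2$ absorbing, has an exact positive-energy dilation on every bounded interval, although it has none on $[0,\infty)$ by [16]. The smooth law $\Gamma_{21}(t)=e^{-1/t}$ has an autonomous dilation by Theorem 1, but has no positive-energy dilation on any interval $[0,t_f]$.

The hypothesis on the diagonal cannot simply be removed.

**Proposition 1.** *There is a Lipschitz two-state process on $[0,3]$ that satisfies (9) and has no autonomous dilation with $H\ge0$.*

*Proof.* Let $E$ be the middle-thirds Cantor set. Keep the first column constant, and put
$$\Gamma_{12}(t)=\frac{\operatorname{dist}(t,E)}{\operatorname{dist}(t,E)+\operatorname{dist}(t,E+2)},\qquad\Gamma_{22}=1-\Gamma_{12}.$$
The denominator is at least $1$, so $\Gamma$ is Lipschitz. The logarithm of the distance to $E$ is locally integrable, because $\sum_nn(2/3)^n<\infty$. Thus (9) holds.

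In any realisation of the second column, $\psi(s)$ lies in the range of $P_2$ for $s\in E$, and $\psi(t)$ lies in the range of $P_1$ for $t\in E+2$. These vectors are orthogonal. Since $E-E=[-1,1]$, the function $\langle\psi|\psi(\tau)\rangle$ vanishes on $[1,3]$. It equals $1$ at $\tau=0$, so (8) rules out $H\ge0$. ∎

## 5. Conclusions and further work

For finite systems, the assumption needed to pass from a stochastic process to a time-independent Schrödinger equation is exactly uniform continuity. Continuous configuration spaces need not be discretised. They require more regularity in time, and $1/2$ is the sharp Hölder threshold for guaranteeing a realisation. For finite Hölder processes with non-vanishing diagonal, on a bounded interval, the logarithmic integral is the only obstruction to a Hamiltonian bounded from below.

These results concern existence. We make no claim that the Hamiltonians are local or that the initial states have finite energy moments. Two characterisation problems remain open. One is positive energy when the diagonal has zeros, where Proposition 1 shows that differences of zero sets matter. The other is to decide which individual laws on a continuum, among those not covered by Theorem 2, have a realisation.
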